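\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{The weighted number of spanning trees in regular complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a cell complex $\Delta$, let $\tau(\Delta)$ count the spanning hyperforests of $\Delta$, each weighted by the square of its homology torsion. Suppose that $\Delta$ has $n$ cells of codimension one and that each of them lies in $d$ top cells. For polytopal complexes whose top cells have a bounded number of facets, it is proved that
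$$
\tau(\Delta)^{1/n}=(1-o_d(1))\,d\;.
$$
This extends Alon's theorem on regular graphs to all dimensions. M\'esz\'aros and Peled took this estimate as a hypothesis in their theorem on the torsion growth of determinantal hyperforests, so that theorem now holds unconditionally. For simplicial complexes of dimension $k$ we also determine the second-order term: the smallest possible value of $\tau(\Delta)^{1/n}$ is $d-(2k+o_d(1))\ln d$. No assumption is made on expansion, on homology, or on the size of $n$.
\end{abstract}

\section{Introduction}

For an integer matrix $B$ with rows indexed by $V$, call a set $S$ of columns a {\em basis} if it is a basis of the column space over $\mathbb{Q}$. Let $t(S)$ be the order of the torsion subgroup of the quotient of $\Z^V$ by the columns in $S$, and put
$$
\tau(B)=\sum_{S \text{ a basis}} t(S)^2\;.
$$
When $B$ is the top boundary matrix of an $\ell$-dimensional cell complex $\Delta$, we write $\tau(\Delta)$ for $\tau(B)$. The bases are then the {\em spanning hyperforests} of $\Delta$, and $t(S)=|\tors H_{\ell-1}(S;\Z)|$. For a connected graph, $\tau$ is the number of spanning trees. In higher dimensions the weights are dictated by the matrix-tree theorem \cite{DKM-2009,lyons-2009}. They first appeared in the work of Kalai \cite{kalai-1983}, who proved that the complete $k$-dimensional complex $K_N^k$ on $N$ vertices satisfies
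\begin{equation}\label{e:kalai}
\tau(K_N^k)=N^{\binom{N-2}{k}}\;.
\end{equation}

For graphs of large degree, $\tau$ is essentially determined by the degrees. McKay \cite{mckay-1983} gave upper bounds for regular graphs, and Alon \cite{alon-1990} showed that $\tau(G)^{1/n}=(1-o_d(1))d$ for every connected $d$-regular graph on $n$ vertices. Kostochka \cite{kostochka-1995} extended this to irregular graphs, with a relative error of $O(\ln^2 d/d)$ when the minimum degree is $d$. The minimum of $\tau$ over regular graphs is studied further in \cite{min-2026}.

Much less is known in higher dimensions. There are exact formulas for special complexes, and Rosenthal and Tenenbaum \cite{RT-2023} found the growth rate of $\tau$ for random Steiner complexes of large degree. Recently, M\'esz\'aros and Peled \cite{MP-2026} considered polytopal complexes $\Delta$ of dimension $\ell\ge1$ with the following three properties: every $\ell$-cell has $k+1$ facets, every $(\ell-1)$-cell lies in exactly $d$ of the $\ell$-cells, and two $(\ell-1)$-cells lie in at most one common $\ell$-cell. We call such a complex {\em $(k,d)$-regular}, and we denote its number of $(\ell-1)$-cells by $n$. The {\em determinantal hyperforest} of $\Delta$ is the random spanning hyperforest that equals $S$ with probability $t(S)^2/\tau(\Delta)$. They proved that the torsion of this hyperforest has a universal exponential growth rate as $d\to\infty$, provided that
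\begin{equation}\label{e:hyp}
\frac{\ln\tau(\Delta)}{n}-\ln d\to0\;.
\end{equation}
Statement \eqref{e:hyp} is the higher-dimensional form of Alon's theorem. It is a hypothesis in \cite{MP-2026}, where it is verified under spectral conditions for complexes that are acyclic in positive codimension.

The difficulty in the general case lies at the bottom of the spectrum. A trace computation shows that all but $O(n/d)$ eigenvalues of $BB^T$ are of order $d$, but it does not prevent the others from being exponentially small. Moreover, $\tau(B)$ is smaller than the product of the nonzero eigenvalues, by a factor that depends on the arithmetic of the kernel of $B^T$.

In this paper we prove that \eqref{e:hyp} always holds. Our first result needs no topology. Call a matrix with entries in $\{0,\pm1\}$ {\em $k$-linear} if each column has at most $k+1$ nonzero entries and no two rows are both nonzero in more than one column. The {\em degree} $\deg(v)$ of a row $v$ is its number of nonzero entries.

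\begin{theorem}\label{t:general}
Let $k\ge1$ and $3\le d\le D$. Every $k$-linear matrix $B$ with $n$ rows, all of degree between $d$ and $D$, satisfies
$$
\exp\left(-13kn\left(\frac{\ln d}{d}\right)^{1/k}\ln D\right)\prod_{v}\deg(v)\;\le\;\tau(B)\;\le\;\prod_{v}\deg(v)\;.
$$
\end{theorem}

The boundary matrix of a $(k,d)$-regular complex is $k$-linear, so the case $D=d$ gives \eqref{e:hyp}. Let $c_k$ be the torsion growth constant of determinantal $k$-dimensional hypertrees, introduced by M\'esz\'aros (see \cite[Section 2]{MP-2026}). It depends only on $k$, and it is positive for $k\ge2$.

\begin{corollary}\label{c:det}
Fix $k,\ell\ge1$. Let $\Delta_j$ be a $(k,d_j)$-regular complex of dimension $\ell$ with $n_j$ cells of dimension $\ell-1$, where $d_j\to\infty$. Let $T_j$ be its determinantal hyperforest. Then, in probability,
$$
\frac{1}{n_j}\ln|\tors H_{\ell-1}(T_j;\Z)|\to c_k\;.
$$
\end{corollary}

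Kalai deduced from \eqref{e:kalai} that, for $k\ge2$, hypertrees of the complete complex have exponentially large torsion on average. The same turns out to be true in every regular complex of large enough degree.

\begin{corollary}\label{c:mean}
In a $(k,d)$-regular complex, the average of $t(S)^2$ over all spanning hyperforests $S$ is at least $\left(\frac{k+1}{e}-o_d(1)\right)^n$.
\end{corollary}

A $k$-dimensional simplicial complex is $(k,d)$-regular as soon as each of its $(k-1)$-faces lies in exactly $d$ of its $k$-faces. Our second main result finds the exact asymptotic size of the error term for these complexes.

\begin{theorem}\label{t:simplicial}
Let $k\ge1$ be given. If $\Delta$ is a $k$-dimensional simplicial complex with $n$ faces of dimension $k-1$, each lying in exactly $d$ faces of dimension $k$, then
$$
\tau(\Delta)^{1/n}\ge d-(2k+o_d(1))\ln d\;.
$$
\end{theorem}

\noindent
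The constant $2k$ cannot be lowered. In Subsection \ref{sub:tight} we check that disjoint unions of complete complexes attain it. We claim novelty only for $k\ge2$, although the proofs also cover graphs. For general matrices we do not know whether the error term of Theorem \ref{t:general} is of the right order, and we leave the following question open.

\begin{problem}
Does every $k$-linear matrix $B$ with $n$ rows, all of degree $d$, satisfy $\tau(B)^{1/n}\ge d-O_k(\ln d)$?
\end{problem}

Both theorems are proved by setting aside a small set $W$ of rows, which plays the role of the roots of a spanning forest. We choose $W$ so that the other rows can be eliminated in a few rounds, using only pivots $\pm1$. There are then two tasks. The first is to bound from below the Gram determinant of the rows outside $W$. The second is to show that little is lost when the rows of $W$ are put back, and here integrality takes the place of a spectral gap. The overall pattern, in which one counts almost spanning objects and then completes them, goes back to Alon \cite{alon-1990}.

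Section \ref{sec:complete} proves the completion lemma, and Section \ref{sec:moment} gives the determinant estimate. Theorem \ref{t:general} and its corollaries are proved in Section \ref{sec:general}. Theorem \ref{t:simplicial} requires a more careful choice of $W$ and is proved in Section \ref{sec:simplicial}.

From now on $B$ is a $k$-linear matrix with row set $V$ and column set $U$, and $n=|V|$. We put $L=BB^T$. For $Y\subseteq V$, we let $B_Y$ be the submatrix formed by the rows in $Y$ and put $L_Y=B_YB_Y^T$. Standard basis vectors are denoted by $e_u$ and $e_v$. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\vol$ is the volume of the parallelepiped spanned by a list of vectors. Asymptotic notation refers to $d\to\infty$ with $k$ fixed, and is uniform in $n$ and in $B$.

\section{Completing a set of rows}\label{sec:complete}

We use the standard description of $\tau(B)$ by the lattice $\Lambda=B^T\Z^V\subseteq\Z^U$ generated by the rows of $B$. For complexes, lattices of this kind are studied in \cite{DKM-2015}.

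\begin{lemma}\label{l:lattice}
If $\lambda_1,\ldots,\lambda_r$ is a basis of $\Lambda$, then $\tau(B)=\vol(\lambda_1,\ldots,\lambda_r)^2$.
\end{lemma}
\begin{proof}
Unimodular row operations turn $B$ into a matrix whose nonzero rows are a basis of $\Lambda$. Let $C$ be the matrix formed by these $r$ rows. The operations change neither the column bases nor the numbers $t(S)$. Hence a set $S$ of $r$ columns is a basis exactly when the corresponding minor of $C$ is nonzero, and in that case $t(S)$ is the absolute value of the minor. By the Cauchy--Binet formula, $\tau(B)=\det(CC^T)$. All bases of $\Lambda$ span the same volume, so the lemma follows.
\end{proof}

\begin{definition}\label{d:gen}
Let $W\subseteq V$ and $Y=V\setminus W$. The set $W$ is {\em $h$-generating} if every $v\in Y$ can be given a level $\lev(v)\in\{1,\ldots,h\}$ and a column $c(v)$ such that:\\
(a) $B_{v,c(v)}\ne0$.\\
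(b) Every other row that is nonzero in column $c(v)$ belongs to $W$ or has a smaller level than $v$.
\end{definition}

Given such a set, define $f_v\in\Z^U$ for $v\in Y$, by induction on the level:
\begin{equation}\label{e:fill}
f_v=B_{v,c(v)}\Big(e_{c(v)}-\sum_{w\in Y\setminus\{v\}}B_{w,c(v)}\,f_w\Big)\;.
\end{equation}
Since $B_{v,c(v)}^2=1$, the same induction gives
\begin{equation}\label{e:inverse}
B_Yf_v=e_v\;.
\end{equation}
In particular, $L_Y$ is positive definite. A {\em chain} is a sequence $v_0,\ldots,v_i$ of rows in $Y$, with $i\ge0$, in which $v_{j+1}\neq v_j$ and $B_{v_{j+1},c(v_j)}\ne0$ for all $j<i$. Its {\em last column} is $c(v_i)$. Levels decrease along a chain, so at most $1+k+\cdots+k^{h-1}\le(k+1)^{h-1}$ chains start at $v$. Expanding \eqref{e:fill} writes $f_v$ as a sum with one term $\pm e_u$ for each chain starting at $v$, where $u$ is the last column of the chain. Thus
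\begin{equation}\label{e:norm}
\|f_v\|\le(k+1)^{h-1}\;,\qquad \|Bf_v\|\le(k+1)^h\;.
\end{equation}

\begin{lemma}\label{l:complete}
If $W$ is $h$-generating and $Y=V\setminus W$, then
$$
\tau(B)\ge(k+1)^{-2(h+1)|W|}\det L_Y\;.
$$
\end{lemma}
\begin{proof}
Let $F$ be the integer matrix with columns $f_v$, so that $B_YF=I$ by \eqref{e:inverse}. The rows in $Y$ are linearly independent. If a real combination $B_Y^T\xi$ of them is an integer vector, then $\xi=F^TB_Y^T\xi$ is an integer vector as well. Therefore these rows extend to a basis of $\Lambda$. Call the added vectors $\lambda_1,\ldots,\lambda_\rho$, and note that $\rho\le|W|$. Let $\pi$ be the orthogonal projection of $\R^U$ onto $\ker B_Y$, which is the orthogonal complement of the rows in $Y$. By Lemma \ref{l:lattice},
\begin{equation}\label{e:split}
\tau(B)=\det L_Y\cdot\vol(\pi\lambda_1,\ldots,\pi\lambda_\rho)^2\;.
\end{equation}
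If $\rho=0$ we are done, so assume that $\rho\ge1$.

For $u\in U$ put $z_u=e_u-FB_Ye_u$. These integer vectors lie in $\ker B_Y$. They also span it, because $I-FB_Y$ acts as the identity on $\ker B_Y$. By \eqref{e:norm},
$$
\|z_u\|\le1+(k+1)^h\le(k+1)^{h+1}\;.
$$
The vectors $\pi\lambda_1,\ldots,\pi\lambda_\rho$ are linearly independent members of $\ker B_Y$. We may therefore choose $u_1,\ldots,u_\rho$ so that the matrix with entries $\langle z_{u_i},\pi\lambda_j\rangle$ is nonsingular. These entries equal $\langle z_{u_i},\lambda_j\rangle$, so they are integers. The Cauchy--Binet formula and the Cauchy--Schwarz inequality now give
$$
1\le\big|\det\big(\langle z_{u_i},\pi\lambda_j\rangle\big)\big|\le\vol(z_{u_1},\ldots,z_{u_\rho})\,\vol(\pi\lambda_1,\ldots,\pi\lambda_\rho)\;.
$$
By Hadamard's inequality, the first volume is at most $(k+1)^{(h+1)\rho}$. Substituting into \eqref{e:split} completes the proof.
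\end{proof}

\section{From second moments to determinants}\label{sec:moment}

Comparing the trace of a matrix with the trace of its square is a familiar way to show that it has large rank; see \cite{alon-2009}, and \cite{BDWY-2011} for matrices like ours. We need a version for determinants.

\begin{lemma}\label{l:moment}
Suppose that all rows of $B$ have degree at least $d$, and let $Y\subseteq V$. Let $\xi_1,\ldots,\xi_{|Y|}$ be the eigenvalues of the matrix
$$
N_Y=\left(\frac{L_{vw}}{\sqrt{\deg(v)\deg(w)}}\right)_{v,w\in Y}\;.
$$
Then $\sum_i(\xi_i-1)^2\le kn/d$. Furthermore, for every $0<\mu<1$,
$$
\sum_i\ln\max\{\xi_i,\mu\}\ge-\frac{kn}{d}\cdot\frac{\ln(1/\mu)}{(1-\mu)^2}\;.
$$
\end{lemma}
\begin{proof}
The matrix $N_Y$ is positive semidefinite and has unit diagonal. As $B$ is $k$-linear, the off-diagonal entries of $L$ lie in $\{0,\pm1\}$, and at most $k\deg(v)$ of them are nonzero in row $v$. So the squares of the off-diagonal entries in each row of $N_Y$ add up to at most $k/d$. Writing $x_i=\xi_i-1$, we obtain
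\begin{equation}\label{e:moments}
\sum_ix_i=0\;,\qquad\sum_ix_i^2\le\frac{kn}{d}\;.
\end{equation}

Put $C=\ln(1/\mu)/(1-\mu)^2$. For $x>-1$ we have
$$
x-\ln(1+x)=x^2\int_0^1\frac{s}{1+sx}\,ds\;.
$$
The integral is a decreasing function of $x$, and its value at $x=\mu-1$ is at most $C$. Hence $\ln(1+x)\ge x-Cx^2$ for all $x\ge\mu-1$. Since $x-Cx^2$ is increasing for $x\le0$, it follows that
$$
\ln\max\{1+x,\mu\}\ge x-Cx^2\qquad\text{for all }x\ge-1\;.
$$
Summing over $x=x_i$ and using \eqref{e:moments} gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{t:general}}\label{sec:general}

For this theorem a single round of elimination suffices. The set $W$ is found by the usual random construction of a small dominating set \cite{AS-2016}.

\begin{lemma}\label{l:one-round}
Suppose that all rows of $B$ have degree at least $d\ge3$, and let $p=(\ln d/d)^{1/k}$. Then there is a $1$-generating set $W$ with $|W|\le2pn$.
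\end{lemma}
\begin{proof}
Put each row in $W_0$ independently with probability $p$. Call a row $v$ {\em stuck} if there is no column that is nonzero at $v$ and has all its other nonzero rows in $W_0$. At least $d$ columns are nonzero at $v$. Their sets of other nonzero rows are pairwise disjoint and have size at most $k$. So $v$ is stuck with probability at most $(1-p^k)^d\le1/d\le p$. Let $W$ consist of $W_0$ and the stuck rows. It is $1$-generating, and its expected size is at most $2pn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
A maximal independent set of rows generates a sublattice of finite index in $\Lambda$. Lemma \ref{l:lattice} and Hadamard's inequality then bound $\tau(B)$ by the product of the degrees of these rows. This proves the upper bound.

For the lower bound, take $W$ from Lemma \ref{l:one-round} and let $Y=V\setminus W$. The columns $c(v)$ of $B_Y$ form an identity matrix up to signs, so $L_Y-I$ is positive semidefinite. Hence every eigenvalue of $N_Y$ is at least $1/D$. We apply Lemma \ref{l:moment} with $\mu=1/D\le1/3$ and use $1/d\le p$, obtaining
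$$
\ln\det L_Y=\sum_{v\in Y}\ln\deg(v)+\ln\det N_Y\ge\sum_{v\in V}\ln\deg(v)-2pn\ln D-\frac94kpn\ln D\;.
$$
By Lemma \ref{l:complete} with $h=1$,
$$
\ln\tau(B)\ge\ln\det L_Y-8pn\ln(k+1)\ge\ln\det L_Y-8kpn\ln D\;.
$$
The total loss is at most $(2+\frac94k+8k)pn\ln D\le13kpn\ln D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:det}]
The theorem of M\'esz\'aros and Peled \cite[Section 1.3]{MP-2026} asserts precisely this conclusion for every such sequence $\Delta_j$ that satisfies \eqref{e:hyp}. By Theorem \ref{t:general} with $D=d=d_j$, every such sequence does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mean}]
The boundary matrix has $m=nd/(k+1)$ columns, and a basis has at most $n$ elements. For $d\ge k+1$, the number of bases is therefore at most $(em/n)^n=(ed/(k+1))^n$. By Theorem \ref{t:general}, the sum of $t(S)^2$ over the bases is at least $((1-o(1))d)^n$.
\end{proof}

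\section{Proof of Theorem \ref{t:simplicial}}\label{sec:simplicial}

Let $\Delta$ be as in the theorem and let $B$ be its top boundary matrix. Thus $V$ is the set of $(k-1)$-faces and $U$ is the set of $k$-faces. The {\em link} of $\sigma\in V$ is the set of the $d$ vertices $x\notin\sigma$ with $\sigma\cup\{x\}\in U$. We assume that $d$ is sufficiently large in terms of $k$.

The constant $2k$ arises as $k+k$. We set aside about $kn/d$ rows, and the second moment allows about $kn/d$ small eigenvalues among the remaining rows. Each such row and each such eigenvalue should cost a factor of only $d^{1+o(1)}$. To arrange this, we must show that almost no eigenvalue of $L_Y$ is much smaller than $1$.

We use the parameters
$$
\varepsilon=\frac{1}{\sqrt{\ln d}}\;,\qquad h=1+\left\lceil\frac{2\ln\ln d}{\varepsilon}\right\rceil\;,\qquad M=\exp\big((\ln d)^{2/3}\big)\;.
$$
Note that $h=o(\ln d)$, that $M=d^{o(1)}$, and that
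\begin{equation}\label{e:M}
h\,(k+1)^{2h}(2k\ln d)^h\le M\;.
\end{equation}
Let $Q$ be the orthogonal projection of $\R^V$ onto the span of the eigenvectors of $L$ with eigenvalue smaller than $d/M^3$. Each of these eigenvalues contributes at least $1/4$ to the sum $\sum_i(\xi_i-1)^2$ in Lemma \ref{l:moment}, applied with $Y=V$. So $Q$ has rank at most $4kn/d$, and
\begin{equation}\label{e:Q}
\sum_{u\in U}\|QBe_u\|^2=\tr(QL)\le\frac{4kn}{M^3}\;.
\end{equation}

\subsection{A generating set of optimal size}

\begin{lemma}\label{l:rounds}
There is an $h$-generating set $W$, together with a choice of levels and columns, such that with $Y=V\setminus W$ the following hold:\\
(a) $|W|\le(k+o(1))n/d$.\\
(b) $\sum_{\sigma\in Y}\|QBf_\sigma\|^2\le2kn/(dM)$.
\end{lemma}
\begin{proof}
Give the vertices $x$ of $\Delta$ independent labels $\omega(x)$, uniform in $[0,1]$. We may assume that the labels are positive and distinct. Put $s_i=i\varepsilon/d$ for $0\le i\le h-1$, and put $s_h=2\ln d/d$, so that $s_0<s_1<\cdots<s_h$.

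For $\sigma\in V$, let $x(\sigma)$ be the vertex with the smallest label in the link of $\sigma$, and let $g(\sigma)$ be that label. If $g(\sigma)\le s_h$, let $\lev(\sigma)$ be the index $i$ with $s_{i-1}<g(\sigma)\le s_i$. We put $\sigma$ in $W$ if $g(\sigma)>s_h$, or if $g(\sigma)\le s_h$ and some vertex of $\sigma$ has label at most $s_{\lev(\sigma)}$. For $\sigma\in Y$, let $c(\sigma)=\sigma\cup\{x(\sigma)\}$.

We first verify Definition \ref{d:gen}. Let $\sigma\in Y$, and let $\sigma'\in Y$ be another facet of $c(\sigma)$. Then $x(\sigma)\in\sigma'$, and every vertex of $\sigma'$ has label greater than $s_{\lev(\sigma')}$. Therefore
\begin{equation}\label{e:decrease}
g(\sigma')\le s_{\lev(\sigma')}<g(\sigma)\le s_{\lev(\sigma)}\;.
\end{equation}
In particular $\lev(\sigma')<\lev(\sigma)$, so $W$ is $h$-generating.

Next we estimate $|W|$. As $g(\sigma)$ is the minimum of $d$ independent labels, its mean is $1/(d+1)$, and
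$$
\Pr[g(\sigma)>s_{h-1}]\le(\ln d)^{-2}\;,\qquad\Pr[g(\sigma)>s_h]\le d^{-2}\;.
$$
If $\lev(\sigma)\le h-1$, then $s_{\lev(\sigma)}\le g(\sigma)+\varepsilon/d$. The labels of the $k$ vertices of $\sigma$ are independent of $g(\sigma)$. Hence
\begin{equation}\label{e:W}
\Pr[\sigma\in W]\le\frac1{d^2}+k\left(\frac{1}{d+1}+\frac{\varepsilon}{d}+\frac{s_h}{(\ln d)^2}\right)=\frac{k+o(1)}{d}\;.
\end{equation}

For (b), fix $u\in U$ and let $X_u$ be the number of chains, with any starting point, whose last column is $u$. We describe a chain $\sigma_0,\ldots,\sigma_i$ by the pairs $(\sigma_j,x_j)$, where $x_j=x(\sigma_j)$, and we count the possible descriptions backwards. There are $k+1$ options for $(\sigma_i,x_i)$, since $\sigma_i\cup\{x_i\}=u$. Given $\sigma_{j+1}$, there are $d$ options for the $k$-face $c(\sigma_j)\supset\sigma_{j+1}$ and $k$ options for the vertex $x_j\in\sigma_{j+1}$. These two choices determine $\sigma_j$. By \eqref{e:decrease}, a description can come from a chain only if $x_0,\ldots,x_i$ are distinct and all have labels at most $s_h$. This has probability at most $s_h^{i+1}$. Thus
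$$
\E[X_u]\le(k+1)\sum_{i=0}^{h-1}(kd)^is_h^{i+1}\le\frac{(k+1)h(2k\ln d)^h}{d}\;.
$$

Let $\zeta$ denote the sum in (b). Each $f_\sigma$ is a sum of at most $(k+1)^{h-1}$ terms $\pm e_u$, one for each chain starting at $\sigma$. By the Cauchy--Schwarz inequality,
$$
\zeta\le(k+1)^{h-1}\sum_{u\in U}X_u\|QBe_u\|^2\;.
$$
The projection $Q$ does not depend on the labels, so \eqref{e:M} and \eqref{e:Q} give
$$
\E[\zeta]\le\frac Md\cdot\frac{4kn}{M^3}=\frac{4kn}{dM^2}\;.
$$
Together with \eqref{e:W}, this shows that $\E[\,|W|+M\zeta\,]\le(k+o(1))n/d$. Any outcome in which $|W|+M\zeta$ is at most its mean satisfies both (a) and (b).
\end{proof}

\subsection{The small eigenvalues}

Fix $W$ and $Y$ as in Lemma \ref{l:rounds}, and put
$$
\mu=\frac{1}{4M^5}\;,\qquad q=\frac{9kn}{dM}\;.
$$

\begin{lemma}\label{l:few}
At most $q$ eigenvalues of $L_Y$ are smaller than $\mu$.
\end{lemma}
\begin{proof}
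We identify $\R^Y$ with the space of vectors in $\R^V$ that vanish on $W$. Let $J$ be the $Y\times V$ matrix whose rows are the vectors $Bf_\sigma$, $\sigma\in Y$. By \eqref{e:inverse}, we have $J\psi=\psi$ for all $\psi\in\R^Y$. By \eqref{e:norm}, \eqref{e:M} and Lemma \ref{l:rounds}(b),
$$
\|J\|_F^2\le nM\;,\qquad\|JQ\|_F^2\le\frac{2kn}{dM}\;.
$$
A matrix $A$ has at most $\|A\|_F^2/\gamma$ singular values greater than $\sqrt\gamma$. So there are subspaces $H_1,H_2\subseteq\R^V$, of codimensions at most $8kn/(dM)$ and $n/(dM)$ respectively, such that
$$
\|JQ\phi\|\le\tfrac12\|\phi\|\quad\text{for }\phi\in H_1\;,\qquad\|J\phi\|\le M\sqrt d\,\|\phi\|\quad\text{for }\phi\in H_2\;.
$$
Let $H$ be the set of $\psi\in\R^Y$ with $\psi\in H_1$ and $(I-Q)\psi\in H_2$. This is a subspace of codimension at most $q$ in $\R^Y$. For $\psi\in H$,
$$
\|\psi\|=\|J\psi\|\le\|JQ\psi\|+\|J(I-Q)\psi\|\le\tfrac12\|\psi\|+M\sqrt d\,\|(I-Q)\psi\|\;.
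$$
Hence $\|(I-Q)\psi\|^2\ge\|\psi\|^2/(4dM^2)$. By the definition of $Q$,
$$
\langle\psi,L_Y\psi\rangle=\langle\psi,L\psi\rangle\ge\frac{d}{M^3}\|(I-Q)\psi\|^2\ge\mu\|\psi\|^2\;.
$$
The lemma follows from the Courant--Fischer theorem.
\end{proof}

\begin{lemma}\label{l:det}
$\ln\det L_Y\ge|Y|\ln d-(k+o(1))\,n\ln d/d$.
\end{lemma}
\begin{proof}
Let $\nu_1\le\cdots\le\nu_{|Y|}$ be the eigenvalues of $L_Y=dN_Y$. We apply Lemma \ref{l:moment} with $\mu/d$ in place of $\mu$. Since $\ln(d/\mu)=(1+o(1))\ln d$, it gives
\begin{equation}\label{e:truncated}
\sum_i\ln\max\{\nu_i,\mu\}\ge|Y|\ln d-(k+o(1))\frac{n\ln d}{d}\;.
\end{equation}

It remains to remove the truncation. Suppose that exactly $j$ eigenvalues are smaller than $\mu$. We may assume that $j\ge1$, and $j\le q$ by Lemma \ref{l:few}. The shortest solution of $B_Yf=e_\sigma$ is $B_Y^TL_Y^{-1}e_\sigma$, and its squared norm is $(L_Y^{-1})_{\sigma\sigma}$. Since $f_\sigma$ is also a solution,
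$$
\sum_i\frac1{\nu_i}=\tr(L_Y^{-1})\le\sum_{\sigma\in Y}\|f_\sigma\|^2\le nM\;.
$$
We now use $\mu\le1$, the inequality of arithmetic and geometric means, and the fact that $y\ln(nM/y)$ is increasing for $0<y\le nM/e$. They yield
$$
\sum_{i\le j}\ln\frac{\mu}{\nu_i}\le j\ln\frac{nM}{j}\le q\ln\frac{nM}{q}=\frac{9kn}{dM}\ln\frac{dM^2}{9k}=o\left(\frac nd\right)\;.
$$
Subtracting this from \eqref{e:truncated} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simplicial}]
By Lemmas \ref{l:complete} and \ref{l:det},
$$
\ln\tau(\Delta)\ge n\ln d-|W|\big(\ln d+2(h+1)\ln(k+1)\big)-(k+o(1))\frac{n\ln d}{d}\;.
$$
Recall that $h=o(\ln d)$ and $|W|\le(k+o(1))n/d$. Therefore
$$
\tau(\Delta)^{1/n}\ge d\exp\left(-(2k+o(1))\frac{\ln d}{d}\right)\ge d-(2k+o(1))\ln d\;.\qedhere
$$
\end{proof}

\subsection{Regular complexes with small $\tau$}\label{sub:tight}

Let $\Delta$ be a disjoint union of any number of copies of $K_{d+k}^k$. Each $(k-1)$-face of $\Delta$ lies in exactly $d$ of its $k$-faces. The boundary matrix is block diagonal, so $\tau(\Delta)$ is the product of the values of $\tau$ on the copies. Each copy has $\binom{d+k}{k}$ faces of dimension $k-1$. By \eqref{e:kalai},
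$$
\frac{\ln\tau(\Delta)}{n}=\frac{\binom{d+k-2}{k}}{\binom{d+k}{k}}\ln(d+k)=\frac{d(d-1)}{(d+k)(d+k-1)}\ln(d+k)=\ln d-\frac{2k\ln d}{d}+O\left(\frac1d\right)\;.
$$
Thus $\tau(\Delta)^{1/n}=d-2k\ln d+O(1)$. For each $d$ this holds for infinitely many $n$, so the constant in Theorem \ref{t:simplicial} is best possible.

\end{document}
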